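\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Instability of the peaked periodic wave]{\bf Growth of every perturbation
to the peaked periodic wave \\ in the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The peaked periodic wave of the Camassa--Holm equation is known to be unstable in
$W^{1,\infty}$ under specially chosen perturbations. We prove that it is unstable under
all of them. A Lipschitz solution with the same mean as the wave, unless it is a translate of
the wave, either breaks or keeps leaving every neighborhood of the orbit of radius less than
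$\frac12$ in the $L^\infty$ norm of the slope. No smallness is assumed, and the constant $\frac12$
is optimal. For data which tend to the wave in $H^1$, the optimal radius tends to $1$.
For every small Lipschitz perturbation, we show that the slope follows a logistic law and we
compute the escape time up to a vanishing error in terms of an explicit linear transform of
the perturbation. The same transform gives the breaking time when its negative part is not too small.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Camassa--Holm (CH) equation
\begin{equation}
\label{CH}
u_t - u_{txx} + 3 u u_x = 2 u_x u_{xx} + u u_{xxx}
\end{equation}
on the circle $\T := \R/2\pi\mathbb{Z}$. It was proposed in \cite{CH} as a model for waves on
shallow water. Let $\varphi$ be the $2\pi$-periodic function given by
\begin{equation}
\label{phi}
\varphi(x) = m \cosh(\pi - x), \quad x \in [0,2\pi], \qquad m := {\rm csch}(\pi), \quad
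M := \varphi(0) = \coth(\pi).
\end{equation}
It satisfies $\varphi - \varphi'' = 2\delta_0$, $\int_\T \varphi \, dx = 2$, and
$\varphi'(0^\pm) = \mp 1$. We work with the nonlocal form of (\ref{CH}),
\begin{equation}
\label{CHconv}
u_t + u u_x + P_x = 0, \qquad P := \frac12 \varphi \ast \left( u^2 + \frac12 u_x^2 \right),
\end{equation}
which admits \emph{the peaked periodic wave} $u(t,x) = \varphi(x - Mt)$.

Every $u_0 \in W^{1,\infty}(\T)$ generates a unique solution
\begin{equation}
\label{class}
u \in C([0,T),H^1(\T)) \cap L^\infty_{\rm loc}([0,T),W^{1,\infty}(\T))
\end{equation}
on a maximal interval $[0,T)$, see \cite{DKT}. The solution can be continued as long as $u_x$
is bounded, and we say that it \emph{breaks} if $T < \infty$. The mean value and the energy
$E(u) := \int_\T (u^2 + u_x^2) dx$ are conserved. The scaling $u \mapsto \gamma u(\gamma t,x)$
reduces every datum of positive mean to the case
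\begin{equation}
\label{mean}
\int_\T u_0 \, dx = 2,
\end{equation}
which we assume from now on. This normalization removes the trivial perturbations
$\gamma\varphi$.

Lenells \cite{Len} proved that $\varphi$ is orbitally stable in $H^1(\T)$, following the
result of Constantin and Strauss \cite{CS} on the line. The slope behaves differently.
After the work of Natali and Pelinovsky \cite{NP} on solitary waves, Madiyeva and Pelinovsky
obtained the following result, in which (\ref{mean}) is not imposed.

\begin{theorem}\cite{MP}
\label{theorem-MP}
For every $\delta > 0$, there is a datum $u_0$ with
$\| u_0 - \varphi \|_{H^1} + \| u_0' - \varphi' \|_{L^\infty} < \delta$ whose solution satisfies
\begin{equation}
\label{MP-bound}
\| u_x(t_0,\cdot) - \varphi'(\cdot - \xi(t_0)) \|_{L^\infty} \geq 1
\end{equation}
for some $t_0 \in (0,T)$, where $\xi(t)$ is the position of the peak. The datum can be chosen so that $T < \infty$.
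\end{theorem}

The Novikov equation was treated similarly in \cite{CP}, and spectral instability of peakons
in the $b$-family was proven in \cite{LP}. The perturbations in Theorem \ref{theorem-MP} are
piecewise $C^1$ and have a negative slope immediately to the right of the peak, which is large
compared to their $H^1$ norm. It is therefore natural to ask which perturbations grow, how far
they grow, and how long this takes. We answer these questions for all Lipschitz perturbations.

We denote the momentum by $\omega := u - u_{xx}$, understood as a distribution, and measure
the distance to the orbit of $\varphi$ by
\begin{equation}
\label{distance}
d(u) := \inf_{\xi \in \T} \| u_x - \varphi'(\cdot - \xi) \|_{L^\infty}.
\end{equation}
Our first main result requires no smallness.

\begin{theorem}
\label{theorem-global}
Let $u_0 \in W^{1,\infty}(\T)$ satisfy (\ref{mean}) and not be a translate of $\varphi$.
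\begin{itemize}
\item[(i)] If $\omega_0 = u_0 - u_0''$ is not a nonnegative measure, then $T < \infty$ and
$d(u(t)) \to \infty$ as $t \to T^-$.
\item[(ii)] If $\omega_0 \geq 0$, then $T = \infty$, $D := E(\varphi) - E(u_0) > 0$, and
\begin{equation}
\label{main-bound}
r_* := \max\left\{ \tfrac12,\, 1 - 120 D \right\} \leq \limsup_{t \to \infty} d(u(t))
\leq \sup_{t \geq 0} d(u(t)) \leq 1 + \pi D.
\end{equation}
Moreover, for every $r \in (0,r_*)$, every time interval of length
$C (r_* - r)^{-2} (1 + |\log D|)$ contains a time at which $d(u(t)) \geq r$, where $C$ is an
absolute constant.
\end{itemize}
\end{theorem}

Thus no solution other than the wave itself stays near the orbit for all positive times.
The constants are optimal: the peaked wave of period $\pi$ has $d(u(t)) \equiv \frac12$
(see Appendix \ref{app-examples}), and both sides of (\ref{main-bound}) tend to $1$ as
$\| u_0 - \varphi \|_{H^1} \to 0$. The $L^\infty$ norm in (\ref{distance}) cannot be replaced by
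an $L^p$ norm with $p < \infty$, because $|u_x| \leq 1$ in case (ii) and this bound can be
interpolated with the stability in $H^1$. Periodicity is also essential, since on the line a
small peakon placed behind the main one remains a small perturbation forever.

To describe the growth of a small perturbation $v_0 := u_0 - \varphi$, we introduce for $s \in (0,2\pi)$
\begin{equation}
\label{k0}
k_0(s) := \frac{m^2}{2} \left[ \big(\cosh(2\pi - s) - 1\big) v_0'(s) + \sinh(2\pi - s) v_0(s)
- \int_s^{2\pi} v_0 \, dx \right]
\end{equation}
and
$$
\kappa_\pm := \esssup_{s} \max\{ \pm k_0(s), 0 \}, \qquad \kappa := \max\{\kappa_+,\kappa_-\},
\qquad \Lambda(z) := \frac{2z}{2+z}.
$$
Let $q(t,s)$ be the characteristic curve which starts at $s$, and set
\begin{equation}
\label{v-def}
\xi(t) := q(t,0), \qquad v(t,x) := u(t,\xi(t) + x) - \varphi(x).
\end{equation}
For the piecewise $C^1$ data of \cite{MP}, $\xi(t)$ is the position of the peak.
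Our second main result is the following.

\begin{theorem}
\label{theorem-local}
There are absolute constants $\delta_*, c, C > 0$ with the following property. Let
$u_0 \in W^{1,\infty}(\T)$ satisfy (\ref{mean}) and $0 < \delta := \| v_0' \|_{L^\infty} < \delta_*$. Then
\begin{equation}
\label{kappa-bounds}
C^{-1} \delta^{-3} \| v_0 \|_{H^1}^4 \leq \kappa \leq C \delta,
\end{equation}
and the following statements hold.
\begin{itemize}
\item[(i)] Let $2 \leq R \leq \delta^{-c}$. If $t \geq 0$ satisfies $\kappa e^t \leq R$ and
$\kappa_- e^t \leq 2 - R^{-1}$, then $t < T$ and
\begin{equation}
\label{logistic}
\left| v_x(t,q(t,s) - \xi(t)) - \Lambda(e^t k_0(s)) \right| \leq R^C \delta |\log \delta|
\quad \mbox{for a.e. } s \in (0,2\pi).
\end{equation}
\item[(ii)] Let $r \in (0,2)$ and let $\delta$ be small in terms of $r$. Then there is a first time
$T_r < T$ at which $\| v_x(t) \|_{L^\infty} = r$, and
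\begin{equation}
\label{escape}
T_r = \log \frac{2r}{\max\{ (2-r) \kappa_+,\, (2+r) \kappa_- \}} + O_r(\delta |\log \delta|).
\end{equation}
If $r < 1$, then $T_r$ is also the first time at which $d(u(t)) = r$.
\item[(iii)] If $\kappa_- \geq 2 \delta^c \kappa$, then the solution breaks at the time
\begin{equation}
\label{lifespan}
T = \log \frac{2}{\kappa_-} + O(\delta^c).
\end{equation}
Otherwise, $T \geq |\log \kappa| + c |\log \delta| - 1$.
\end{itemize}
\end{theorem}

Taking $r = \frac32$ and undoing the scaling, we see that (\ref{MP-bound}) holds for
\emph{every} datum sufficiently close to $\varphi$ in $W^{1,\infty}$ which is not a multiple of $\varphi$.
The level $1$ in (\ref{MP-bound}) can be raised to any level below $2$, but not to a level above $2$,
since $\| v_x \|_{L^\infty} \leq 2$ for all times if $\omega_0 \geq 0$. By (\ref{kappa-bounds}) and (\ref{escape}),
\begin{equation}
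\label{two-sided}
\log \frac{1}{\delta} - C_r \leq T_r \leq \log \frac{\delta^3}{\| v_0 \|_{H^1}^4} + C_r,
\end{equation}
and both bounds are attained up to the constant $C_r$ (see Appendix \ref{app-examples}).

Several ingredients come from earlier work. The dichotomy between $T < \infty$ and $T = \infty$
in Theorem \ref{theorem-global} is McKean's criterion \cite{McK1,McK2}; direct proofs in
$H^s$, $s > \frac52$, were given recently in \cite{LLY} for the circle and in \cite{LYY} for the
line. We do not claim this criterion as new. We include a short proof because we need it for
Lipschitz data, and one step of that proof is the argument of Brandolese \cite{Bra}, see also \cite{BC}.
The value $k_0(0^+)$ is the coefficient of $e^t$ in the slope at the right side of the peak, which
was found in \cite[Section 3]{MP} for the linearized equation, and the Riccati equation for this slope
is the basis of \cite{MP,NP}. A different rigidity property of peakons, for almost localized
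solutions on the line, is due to Molinet \cite{Mol}.

The paper is arranged as follows.

In Section \ref{sec-weak}, we study a weighted integral of the momentum between two characteristics.
It is defined for every Lipschitz solution and satisfies an exact evolution equation
(derived in Appendix \ref{app-derivation}), on which both theorems rest.

In Section \ref{sec-global}, we prove Theorem \ref{theorem-global}. As long as the solution has a
sharp dominant crest, the characteristics travel around the circle and accumulate at the crest.
The momentum then concentrates at one point, which the conservation of energy forbids.

In Section \ref{sec-local}, we prove Theorem \ref{theorem-local}. We split the slope of the
perturbation into an unstable and a stable part. The error in the equation for each part is
proportional to the size of that part, so the stable part cannot cancel the growth of the
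unstable one, however small the latter is.

One question remains open. If $\kappa_- < 2\delta^c \kappa$ and $\omega_0$ is not a nonnegative measure,
then the solution breaks, but only after the first escape described by (\ref{logistic}). In this case we
obtain only the lower bound of Theorem \ref{theorem-local}(iii) and the upper bound (\ref{T-upper})
below, and not an asymptotic formula for $T$.

\section{Lipschitz solutions along characteristics}
\label{sec-weak}

In what follows, $C$ denotes absolute constants which may change from line to line, and
the constants in $O(\cdot)$ are absolute. Solutions belong to the class (\ref{class}) and satisfy
(\ref{CHconv}) in the sense of distributions. Then $P$ and $P_x$ are continuous,
$P_x$ is Lipschitz in $x$ because
\begin{equation}
\label{P-eq}
P - P_{xx} = u^2 + \tfrac12 u_x^2,
\end{equation}
and $u$ is locally Lipschitz in $(t,x)$. The equation is invariant under the reflection
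\begin{equation}
\label{reflection}
u(t,x) \mapsto u(t_1 - t,-x).
\end{equation}
The characteristics are defined by $q_t = u(t,q)$, $q(0,s) = s$. The map $q(t,\cdot)$ is an
increasing bi-Lipschitz map of $\R$, and $q(t,s+2\pi) = q(t,s) + 2\pi$. We first record the standard
equations along these curves at the present regularity.

\begin{lemma}
\label{lem-char}
The function $U(t,s) := u(t,q(t,s))$ satisfies $U_t = -P_x(t,q)$ for every $s$. There is a function
$p(t,s)$, equal to $u_x(t,q(t,s))$ for every $t$ and a.e. $s$, such that for a.e. $s$
\begin{equation}
\label{riccati}
p_t = U^2 - P(t,q) - \tfrac12 p^2, \qquad t \in [0,T).
\end{equation}
\end{lemma}

\begin{proof}
The map $(t,s) \mapsto (t,q(t,s))$ is locally bi-Lipschitz, so the chain rule gives
$U_t = -P_x(t,q)$ almost everywhere, and then everywhere by continuity. We differentiate the
integral forms of $q_t = U$ and $U_t = -P_x(t,q)$ in $s$. By (\ref{P-eq}) and Fubini's theorem,
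we can choose representatives of $q_s$ and $U_s$ such that, for a.e. $s$,
$$
\partial_t q_s = U_s, \qquad \partial_t U_s = \left( u^2 + \tfrac12 u_x^2 - P \right)(t,q) \, q_s,
\qquad U_s = u_x(t,q) q_s.
$$
Hence $p := U_s/q_s$ satisfies (\ref{riccati}).
\end{proof}

Along a characteristic, $u_x$ always stands for $p$. Conservation of $E$ follows from
$\partial_t [(U^2 + p^2) q_s] = \partial_s [U^3 - 2 U P(t,q)]$, and it implies that $u$ and $P$ are
bounded uniformly in time. By (\ref{riccati}), a bound on $\| u_x(t) \|_{L^\infty}$ therefore persists for
a time which depends only on this bound and on $E(u_0)$. Consequently,
\begin{equation}
\label{blow-up}
T < \infty \quad \Longrightarrow \quad \| u_x(t) \|_{L^\infty} \to \infty \quad \mbox{as } t \to T^-.
\end{equation}

Let $\chi(x) := \cosh x - 1$. For a Lipschitz function $f$ on $[a,b]$ and $\ell := b - a$, we define
\begin{equation}
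\label{K-def}
K[f](a,b) := \chi(\ell) f'(a) + \sinh(\ell) f(a) - \int_a^b f \, dx.
\end{equation}
If $f - f''$ is a measure and $f$ is differentiable at $a$, then integration by parts gives
\begin{equation}
\label{K-momentum}
K[f](a,b) = \int_{(a,b)} \chi(b-x) \, (f - f'')(dx).
\end{equation}
In particular, $K[h] = 0$ if $h'' = h$. Since (\ref{K-def}) does not contain $f'(b)$, the right
end point may be a peak. We also need the quadratic form
\begin{align}
\nonumber
Q[f](a,b) := {} & \sinh(\ell) f'(a) [f(b) - f(a)] - \tfrac12 \chi(\ell) f'(a)^2 + \cosh(\ell) f(a) f(b) \\
\label{Q-def}
& - \tfrac12 \left[ f(a)^2 + f(b)^2 \right] - \int_a^b \sinh(b-x) \left( f^2 + \tfrac12 (f')^2 \right) dx.
\end{align}
In the next two lemmas, $a(t) < b(t)$ are two characteristics, (\ref{riccati}) holds along $a(t)$,
and $K(t) := K[u(t,\cdot)](a(t),b(t))$.

\begin{lemma}
\label{lem-identity}
At every time $t$ and for every solution $h$ of $h'' = h$ on $[a(t),b(t)]$,
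\begin{equation}
\label{identity}
\frac{dK}{dt} = h'(b) K + Q[u - h](a,b).
\end{equation}
\end{lemma}

The proof is a computation, which is given in Appendix \ref{app-derivation}. We will use two choices
of $h$. The first one leads to a closed differential inequality.

\begin{lemma}
\label{lem-inequality}
The function $N := -K/\tanh(\ell/2)$ satisfies
\begin{equation}
\label{N-ineq}
\frac{dN}{dt} \geq u(t,b) \tanh(\ell/2) \, N + \frac{N^2}{4 \sinh \ell}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $h$ such that $w := u - h$ vanishes at $a$ and $b$. Then
$$
K = \chi(\ell) w'(a) - \int_a^b (b-x) w' dx, \qquad
-2 Q[w] \geq \chi(\ell) w'(a)^2 + \int_a^b \sinh(b-x) (w')^2 dx.
$$
Since $b - x \leq \sinh(b-x)$ and $\ell^2/2 \leq \chi(\ell)$, the Cauchy--Schwarz inequality gives
$$
K^2 \leq 2 \chi(\ell)^2 w'(a)^2 + 2 \chi(\ell) \int_a^b \sinh(b-x) (w')^2 dx \leq -4 \chi(\ell) Q[w].
$$
Furthermore, $\ell_t = u(t,b) - u(t,a)$ implies that
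$$
h'(b) = \frac{u(t,b) \cosh \ell - u(t,a)}{\sinh \ell}
= \frac{d}{dt} \log \tanh(\ell/2) + u(t,b) \tanh(\ell/2).
$$
Inserting both relations into (\ref{identity}) and using $\chi(\ell) = \sinh(\ell)\tanh(\ell/2)$, we obtain (\ref{N-ineq}).
\end{proof}

\section{Global evolution}
\label{sec-global}

The aim of this section is Theorem \ref{theorem-global}. We begin with the observation that the
sign of the momentum can be read off from $K$.

\begin{lemma}
\label{lem-sign}
Let $f \in W^{1,\infty}(\T)$. Then $f - f'' \geq 0$ if and only if $K[f](a,a+\ell) \geq 0$ for every
$\ell \in (0,2\pi]$ and a.e. $a$.
\end{lemma}

\begin{proof}
Necessity follows from (\ref{K-momentum}). The inequality $K[f](\cdot,\cdot+\ell) \geq 0$ is linear and
invariant under translations, so it is inherited by every mollification $f_\varepsilon$ of $f$ with a
nonnegative kernel. Dividing (\ref{K-momentum}) by $\ell^3$ and letting $\ell \to 0$, we obtain
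$f_\varepsilon - f_\varepsilon'' \geq 0$, which proves sufficiency.
\end{proof}

We can now prove McKean's criterion for Lipschitz data.

\begin{lemma}
\label{lem-McKean}
Let $u_0 \in W^{1,\infty}(\T)$ satisfy (\ref{mean}). Then $T = \infty$ if and only if $\omega_0 \geq 0$.
In this case $u(t,\cdot) = \varphi \ast \nu_t$ for every $t \geq 0$, where $\nu_t := \frac12 \omega(t)$ is
a probability measure on $\T$.
\end{lemma}

\begin{proof}
By (\ref{N-ineq}), once $N$ is positive it stays positive. Hence, by Lemma \ref{lem-sign} and
(\ref{K-momentum}), $\omega(t_1) \geq 0$ implies $\omega(t) \geq 0$ for $t \leq t_1$. Applying this to the
reflected solution (\ref{reflection}), we see that $\omega_0 \geq 0$ implies $\omega(t) \geq 0$ on $[0,T)$.
The total mass of $\omega(t)$ is $2$, so $u = \varphi \ast \nu_t$, $|u_x| \leq 1$, and $T = \infty$.

Conversely, let $T = \infty$. We first bound $u$ from below, following \cite{Bra}. We have
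$$
(P + P_x)(x) = \frac12 u(x)^2 + \frac12 \int_x^\infty e^{x-z} (u + u_z)^2 dz \geq \frac12 u(x)^2,
$$
and similarly $P - P_x \geq \frac12 u^2$. By Lemma \ref{lem-char}, $A := U - p$ and $B := U + p$ satisfy
$A_t \geq -\frac12 AB$ and $B_t \leq \frac12 AB$. The region $A > 0 > B$ is therefore invariant, and in this region
$$
(-AB)_t \geq \tfrac12 (A - B)(-AB) \geq (-AB)^{3/2},
$$
which is impossible for a global solution. Hence $u_x \geq -|u|$ a.e. for every $t$. Integrating this
inequality to the right of a point of maximum, where $u \geq 1/\pi$ by (\ref{mean}), we obtain
$u \geq c_0 := e^{-2\pi}/\pi$.

If $\omega_0$ is not a nonnegative measure, then Lemma \ref{lem-sign} provides two characteristics with
$\ell \leq 2\pi$ and $N(0) > 0$, such that (\ref{riccati}) holds along the left one.
By (\ref{N-ineq}) and the inequality between the arithmetic and geometric means,
$$
\frac{dN}{dt} \geq \left( \frac{c_0 \tanh(\ell/2)}{\sinh \ell} \right)^{1/2} N^{3/2}
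\geq \frac{\sqrt{c_0/2}}{\cosh \pi} N^{3/2}.
$$
Thus $N$ becomes infinite in a finite time, which is a contradiction.
\end{proof}

If $u_0$ is close to $\varphi$ in $H^1$, then $u \geq m/2$ on $[0,T)$ by the orbital stability \cite{Len}.
For such data, the last step of the proof gives the explicit bound
\begin{equation}
\label{T-upper}
T \leq C \left( \sup_{0 < \ell \leq 2\pi} \esssup_a \frac{-K[u_0](a,a+\ell)}{\tanh(\ell/2)} \right)^{-1/2}
\end{equation}
whenever $\omega_0$ is not a nonnegative measure.

We turn to nonnegative momenta. The even function $\rho := M - \varphi$ is increasing and concave
on $[0,\pi]$, with $\rho(0) = 0$, $\rho'(0^+) = 1$, and $\rho'' \geq -M$ there. Hence
\begin{equation}
\label{rho}
\rho(x+z) \leq \rho(x) + \rho(z), \qquad |x| - \tfrac12 M x^2 \leq \rho(x) \leq |x|.
\end{equation}
If $f = \varphi \ast \nu$ for a probability measure $\nu$, then $E(f) = 2 \int f d\nu$, so that
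\begin{equation}
\label{defect}
D := E(\varphi) - E(f) = 2 \iint \rho(x-z) \, d\nu(x) d\nu(z) \in [0,2M].
\end{equation}
In particular, $D = 0$ only if $f$ is a translate of $\varphi$. The upper bound in (\ref{main-bound}) is
contained in the next lemma.

\begin{lemma}
\label{lem-upper}
Let $f = \varphi \ast \nu$ attain its maximum at $\xi_*$. Then
\begin{equation}
\label{uniform}
\| f - \varphi(\cdot - \xi_*) \|_{L^\infty} \leq \tfrac12 D, \qquad
\| f' - \varphi'(\cdot - \xi_*) \|_{L^\infty} \leq 1 + \pi D.
\end{equation}
\end{lemma}

\begin{proof}
Since $f(\xi_*) \geq \int f d\nu = M - \frac12 D$, we have $\int \rho(z - \xi_*) d\nu(z) \leq \frac12 D$.
The first bound follows from $|\rho(x - z) - \rho(x - \xi_*)| \leq \rho(z - \xi_*)$.
The function $g := f(\xi_* + \cdot) - \varphi$ then satisfies $g'' \leq g \leq \frac12 D$ on $(0,2\pi)$.
Since $\xi_*$ is a point of maximum, $g'(0^+) \leq 1$ and $g'(2\pi^-) \geq -1$. Integrating from
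each end point, we obtain $|g'| \leq 1 + \pi D$.
\end{proof}

Given $\lambda \in (0,1]$, we say that $f$ has a \emph{$\lambda$-crest} at $\xi$ if
\begin{equation}
\label{crest}
f(\xi + x) \leq f(\xi) - \lambda \rho(x) \quad \mbox{for all } x.
\end{equation}
The thresholds $\frac12$ and $1$ appear as sufficient conditions for this property.

\begin{lemma}
\label{lem-crest}
Let $f = \varphi \ast \nu$ with $D > 0$, and let $\| f' - \varphi'(\cdot - \xi) \|_{L^\infty} \leq r$.
\begin{itemize}
\item[(a)] If $r < \frac12$, then $f$ has a $(1-2r)$-crest at $\xi$.
\item[(b)] If $r \leq 1 - 120 D$, then $f$ has a $\frac12 (1-r)$-crest at $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\mu := 1 - r$. The one-sided derivatives satisfy $f'(\xi^-) \geq \mu$ and $f'(\xi^+) \leq -\mu$,
so that $\nu(\{\xi\}) \geq \mu$. By (\ref{rho}),
$$
f(\xi + x) - f(\xi) = \int [\rho(\xi - z) - \rho(\xi + x - z)] d\nu(z) \leq -\mu \rho(x) + (1 - \mu) \rho(x),
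$$
which proves (a).

For (b), we first show that $\xi$ is close to $\xi_*$. Let $\zeta \in [0,\pi]$ be their distance on $\T$.
Since $f'' \leq f$, we have $f(\xi + x) \leq f(\xi) \cosh x - \mu \sinh |x|$ for all $x$. By (\ref{uniform}), this gives
$$
M - \tfrac12 D \leq \left( \varphi(\zeta) + \tfrac12 D \right) \cosh \zeta - \mu \sinh \zeta.
$$
Using $\varphi(\zeta) \cosh \zeta = M - \frac12 \rho(2\zeta)$, we obtain
$$
\mu \sinh \zeta + \tfrac12 \rho(2\zeta) \leq D \cosh^2(\zeta/2) \leq 7 D.
$$
As $\mu \geq 120 D$, it follows that $\zeta < \frac{\pi}{2}$, and hence $\rho(\zeta) \leq \rho(2\zeta) \leq 14 D$.

For $\mu/M \leq |x| \leq \pi$, we have $\rho(x) \geq \rho(\mu/M) \geq \mu/(2M) \geq 58 D$.
Therefore (\ref{rho}) and (\ref{uniform}) yield
$$
f(\xi + x) - f(\xi) \leq -\rho(x) + 2 \rho(\zeta) + D \leq -\rho(x) + 29 D \leq -\tfrac12 \rho(x).
$$
For $|x| \leq \mu/M$, the hypothesis and (\ref{rho}) yield
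$$
f(\xi + x) - f(\xi) \leq -\rho(x) + r |x| \leq -\mu |x| + \tfrac12 M x^2 \leq -\tfrac12 \mu \rho(x).
$$
These two bounds prove (b).
\end{proof}

The key step is that a crest cannot persist.

\begin{lemma}
\label{lem-residence}
Assume that $\omega_0 \geq 0$, (\ref{mean}) holds, and $D = E(\varphi) - E(u_0) > 0$. If $u(t,\cdot)$ has a
$\lambda$-crest at some point $\xi(t)$ for every $t \in [t_0,t_1]$, then
\begin{equation}
\label{residence}
t_1 - t_0 \leq C \lambda^{-2} (1 + |\log D|).
\end{equation}
\end{lemma}

\begin{proof}
We claim that $\xi(t)$ is a characteristic. Fix $t' \in [t_0,t_1]$ and write $\xi(t') = q(t',s')$.
By (\ref{crest}), there is $c' > 0$ such that $U(t',s) \leq U(t',s') - c' |s - s'|$ for $|s - s'| \leq \pi$.
Since $U_t = -P_x(t,q)$, the Lipschitz constant of $U(t,\cdot) - U(t',\cdot)$ tends to zero as $t \to t'$.
Hence $s'$ is the only point of maximum of $U(t,\cdot)$ on $\T$ for $t$ near $t'$. The label of $\xi(t)$ is
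thus locally constant, which proves the claim.

Let $\varepsilon := D/8 < 1$. We apply Lemma \ref{lem-inequality} with $b = \xi + 2\pi$ and with a
characteristic $a = \xi + X$ such that $X(t_1) \in [\varepsilon,2\pi)$, so that $\ell = 2\pi - X$.
By (\ref{crest}), $X_t \leq -\lambda \rho(X)$. The function
\begin{equation}
\label{Z-def}
Z(x) := \frac{\sinh(x/2)}{\sinh(\pi - x/2)}
\end{equation}
satisfies $(\log Z)' = 1/\rho$ on $(0,2\pi)$, so $Z(X(t)) \geq Z(\varepsilon) e^{\lambda (t_1 - t)}$. This implies
$$
\ell(t) \leq L e^{-\lambda (t_1 - t)}, \qquad L := 4 \varepsilon^{-1} \sinh^2 \pi, \qquad
\int_{t_0}^{t_1} \tanh(\ell/2) \, dt \leq \frac{1 + \log L}{\lambda}.
$$
By (\ref{K-momentum}), we have $0 \leq -N \leq 2 \sinh \ell \leq C\ell$. Since $u \leq M < 2$, (\ref{N-ineq}) gives
\begin{equation}
\label{K-small}
K(t_1) \leq -N(t_1) \leq -N(t_0) (eL)^{M/\lambda} \leq C (eL)^{3/\lambda} e^{-\lambda (t_1 - t_0)}.
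\end{equation}
This holds for almost every value of $X(t_1)$ in $[\varepsilon,2\pi)$.

At the time $t_1$, we have $\rho(x - \xi) \leq X$ on $[\xi,a]$ and $\rho(x - \xi)^2 \leq 2 \chi(b - x)$ on $(a,b)$.
By (\ref{rho}), (\ref{defect}), (\ref{K-momentum}), and the Cauchy--Schwarz inequality,
$$
D \leq 4 \int \rho(x - \xi) \, d\nu_{t_1}(x) \leq 4 X(t_1) + 4 K(t_1)^{1/2}.
$$
Letting $X(t_1) \to \varepsilon$, we find that the right-hand side of (\ref{K-small}) is at least $D^2/64$.
This is (\ref{residence}).
\end{proof}

We are ready to prove Theorem \ref{theorem-global}. Part (i) follows from Lemma \ref{lem-McKean},
(\ref{blow-up}), and $d(u) \geq \| u_x \|_{L^\infty} - 1$. In part (ii), Lemma \ref{lem-McKean} and
(\ref{defect}) give $T = \infty$ and $D > 0$, while Lemma \ref{lem-upper} gives the upper bound in
(\ref{main-bound}). If $d(u(t)) < r < r_*$ on a time interval, then by Lemma \ref{lem-crest} the solution has
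a $\lambda$-crest with $\lambda = \frac12 (r_* - r)$ at every time of this interval. Lemma \ref{lem-residence}
bounds the length of the interval. This proves the last statement of the theorem, and the lower
bound in (\ref{main-bound}) follows by letting $r \to r_*$.

\section{Nonlinear evolution near the peaked wave}
\label{sec-local}

This section contains the proof of Theorem \ref{theorem-local}. No assumption is made on the momentum.
We write $y := 2\pi - x$ for $x \in (0,2\pi)$. To a Lipschitz function $w$ on $[0,2\pi]$ with
$w(0) = w(2\pi) = 0$, we associate
\begin{align}
\label{k-def}
k(x) & := \frac{1}{\chi(2\pi)} \left[ \chi(y) w'(x) + \sinh(y) w(x) - \int_x^{2\pi} w \, dz \right], \\
\label{j-def}
j(x) & := \frac{1}{\chi(2\pi)} \left[ \chi(x) w'(x) - \sinh(x) w(x) + \int_0^x w \, dz \right].
\end{align}
They will be the unstable and the stable parts of the slope. The reflection $w(x) \mapsto w(2\pi - x)$
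interchanges $k$ and $-j$. We set
$$
\alpha := \| k \|_{L^\infty}, \qquad \beta := \| j \|_{L^\infty}, \qquad \eta := \sqrt{\alpha \beta}, \qquad
g(x) := \min\left\{ \frac{\alpha}{y^2}, \frac{\beta}{x^2} \right\}.
$$
Since $\int_0^\infty \min\{ \alpha, \beta x^{-2} \} dx = 2\eta$, we have
\begin{equation}
\label{g-bounds}
x y g \leq \eta, \qquad \int_0^{2\pi} g \, dx \leq C \eta, \qquad
g \leq C \alpha \;\; \mbox{on } (0,\pi], \qquad g \leq C \beta \;\; \mbox{on } [\pi,2\pi).
\end{equation}
The first lemma recovers $w$ from $k$ and $j$.

\begin{lemma}
\label{lem-inversion}
Almost everywhere on $(0,2\pi)$, we have
\begin{equation}
\label{inversion}
|w| \leq C \eta, \qquad |w'| \leq C (g + \eta).
\end{equation}
Moreover,
\begin{equation}
\label{halves}
|w' - k| + |j| \leq C \eta \;\; \mbox{on } (0,\pi], \qquad |w' - j| + |k| \leq C \eta \;\; \mbox{on } [\pi,2\pi).
\end{equation}
\end{lemma}

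\begin{proof}
Suppose first that $w$ is smooth and set $f := w - w''$. Then $\chi(2\pi) k' = -\chi(y) f$ and
$\chi(2\pi) j' = -\chi(x) f$. Hence $j' = Z^2 k'$, where $Z^2 = \chi(x)/\chi(y)$ is the square of (\ref{Z-def}).
Since $j(0) = 0$, we obtain
\begin{equation}
\label{id-1}
j(x) = Z(x)^2 k(x) - \int_0^x k \, (Z^2)' dz.
\end{equation}
Similarly, integration by parts in
$$
\sinh(y) w' + \cosh(y) w = \int_x^{2\pi} \sinh(2\pi - z) f dz = -\chi(2\pi) \int_x^{2\pi} \coth(\pi - z/2) k' dz
$$
gives
\begin{equation}
\label{id-2}
\sinh(y) w' + \cosh(y) w = \chi(2\pi) \left[ \coth(y/2) k(x) + \int_x^{2\pi} \frac{k(z)}{\chi(2\pi - z)} dz \right].
\end{equation}
A Lipschitz $w$ can be approximated by smooth functions which vanish at the end points and whose derivatives
converge boundedly almost everywhere. Since $|k| \leq C y^2 \| w' \|_{L^\infty}$, the identities
(\ref{id-1}) and (\ref{id-2}) pass to the limit for a.e. $x$.

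As $Z$ is increasing, (\ref{id-1}) implies $|j| \leq 2 \alpha Z^2$. By reflection, $|k| \leq 2 \beta Z^{-2}$. Therefore
\begin{equation}
\label{kj-bounds}
|k| \leq C y^2 g, \qquad |j| \leq C x^2 g.
\end{equation}
It now follows from (\ref{id-2}), its reflection, and (\ref{g-bounds}) that
$$
I_+ := \sinh(y) w' + \cosh(y) w = O(y g + \eta), \qquad
I_- := \cosh(x) w - \sinh(x) w' = O(x g + \eta).
$$
Solving for $w$ and $w'$, we find
$$
\sinh(2\pi) w = \sinh(x) I_+ + \sinh(y) I_-, \qquad \sinh(2\pi) w' = \cosh(x) I_+ - \cosh(y) I_-,
$$
which gives (\ref{inversion}) because $xyg \leq \eta$. On $(0,\pi]$ we have $x g \leq \eta$, so that
$j = O(\eta)$ by (\ref{kj-bounds}) and $w' - k = O(x |w'| + \eta) = O(\eta)$ by (\ref{k-def}).
The second half of (\ref{halves}) follows by reflection.
\end{proof}

Let $u$ be a solution satisfying (\ref{mean}), let $\xi(t)$ be a characteristic, and let $v$ be given by
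(\ref{v-def}). We apply the construction above to
\begin{equation}
\label{w-def}
w(t,x) := u(t,\xi(t) + x) - \gamma(t) \varphi(x), \qquad \gamma(t) := \frac{u(t,\xi(t))}{M},
\end{equation}
which vanishes at $x = 0$ and $x = 2\pi$. By conservation of the mean and Lemma \ref{lem-inversion},
\begin{equation}
\label{v-split}
\gamma - 1 = -\frac12 \int_0^{2\pi} w \, dx = O(\eta), \qquad v = O(\eta), \qquad v_x = k + j + O(\eta).
\end{equation}
The second choice of $h$ in Lemma \ref{lem-identity} gives the equations for $k$ and $j$.

\begin{lemma}
\label{lem-normal}
Along almost every characteristic $x = q(t,s) - \xi(t) \in (0,2\pi)$ and for a.e. $t$,
\begin{align}
\label{k-eq}
\frac{dk}{dt} & = k - \frac12 k^2 + O\big( \alpha (\beta + \eta) \big), \\
\label{j-eq}
\frac{dj}{dt} & = -j - \frac12 j^2 + O\big( \beta (\alpha + \eta) \big).
\end{align}
\end{lemma}

\begin{proof}
Take $a = \xi + x$, $b = \xi + 2\pi$, and $h = \gamma \varphi(\cdot - \xi)$ on $[a,b]$. Then $h'(b) = \gamma$ and
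$K = \chi(2\pi) k$, so (\ref{identity}) becomes
\begin{align*}
\chi(2\pi) \left( \frac{dk}{dt} - \gamma k \right) = {} & -\frac12 \chi(y) w_x^2 - \sinh(y) w w_x - \frac12 w^2 \\
& - \int_x^{2\pi} \sinh(2\pi - z) \left( w^2 + \frac12 w_z^2 \right) dz.
\end{align*}
By (\ref{g-bounds}) and (\ref{inversion}), we have $|w| \leq C\eta$, $y |w_x| \leq C (\alpha + \eta)$, and
$\| w_x \|_{L^1} \leq C \eta$. Hence the last three terms are $O(\eta (\alpha + \eta))$, and so is
$(\gamma - 1) k$ by (\ref{v-split}).

It remains to compare $\chi(y) w_x^2$ with $\chi(2\pi) k^2$. On $[\pi,2\pi)$, both are $O(\eta^2)$ because
$y |w_x|$ and $k$ are $O(\eta)$. On $(0,\pi]$, both $x |w_x|$ and $w_x - k$ are $O(\eta)$, while
$w_x = O(\alpha + \eta)$. Therefore
$$
\chi(y) w_x^2 - \chi(2\pi) k^2 = [\chi(y) - \chi(2\pi)] w_x^2 + \chi(2\pi) (w_x - k)(w_x + k)
= O(\eta (\alpha + \eta)).
$$
Since $\eta (\alpha + \eta) = \alpha (\beta + \eta)$, this proves (\ref{k-eq}). Equation (\ref{j-eq}) is
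equation (\ref{k-eq}) for the reflected solution (\ref{reflection}).
\end{proof}

We can now prove Theorem \ref{theorem-local}. We take $\xi(t) = q(t,0)$ and regard $k$ and $j$ as
functions of $t$ and of the label $s$. They are locally Lipschitz in $t$ uniformly in $s$, so $\alpha(t)$ and
$\beta(t)$ are continuous. The same is true of $\| v_x(t) \|_{L^\infty}$.

Since $K$ annihilates $\varphi$ on $(0,2\pi)$ and $\chi(2\pi) = 2/m^2$, we have $k(0,s) = k_0(s)$ and
$\alpha(0) = \kappa$. As $v_0$ has zero mean, $\| v_0 \|_{L^\infty} \leq C\delta$, and hence
$\kappa + \beta(0) \leq C \delta$. By (\ref{g-bounds}), (\ref{inversion}), and (\ref{v-split}) at $t = 0$,
$$
\| v_0 \|_{H^1}^2 \leq C \eta(0)^2 + \delta \| v_0' \|_{L^1} \leq C \delta \, \eta(0) \leq C \delta \sqrt{\kappa \delta}.
$$
This proves (\ref{kappa-bounds}), and in particular $\kappa > 0$.

\medskip
\noindent\emph{Proof of (i).} Let $t_R$ be the largest time which satisfies the two restrictions in (i).
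The function $\bar{k}(t,s) := \Lambda(e^t k_0(s))$ solves $\bar{k}_t = \bar{k} - \frac12 \bar{k}^2$ on $[0,t_R]$, and
$$
\Phi(t) := \| \bar{k}(t,\cdot) \|_{L^\infty} = \max\{ \Lambda(\kappa_+ e^t), -\Lambda(-\kappa_- e^t) \}
$$
satisfies
$$
\int_0^{t_R} \Phi \, dt \leq 2 \log(1 + R/2) + 2 \log(2R) \leq 6 \log R.
$$
Let $t_*$ be the supremum of the times $t' \leq t_R$, $t' < T$, such that
\begin{equation}
\label{bootstrap}
\alpha(t) \leq \Phi(t) + R^{-1} \kappa e^t, \qquad \beta(t) \leq e^{-t}, \qquad t \in [0,t'].
\end{equation}
Both inequalities are strict at $t = 0$ if $c < 1$ and $\delta$ is small, because
$\Phi(0) = \kappa + O(\kappa^2)$. Hence $t_* > 0$, and (\ref{bootstrap}) gives
$\int_0^{t_*} (\alpha + \beta) dt \leq 9 \log R$.

By Lemma \ref{lem-normal}, $|k_t - k| \leq C \alpha (\alpha + \beta)$ and $|j_t + j| \leq C \beta (\alpha + \beta)$.
We integrate these inequalities, take the supremum in $s$, and apply Gronwall's inequality to
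$e^{-t} \alpha$ and $e^t \beta$. Since $R \geq 2$, constants can be absorbed into powers of $R$, and we obtain on $[0,t_*)$
\begin{equation}
\label{gronwall}
\alpha(t) \leq R^C \kappa e^t, \qquad \beta(t) \leq R^C \delta e^{-t}, \qquad \eta(t) \leq R^C \sqrt{\kappa \delta}.
\end{equation}
The difference $k - \bar{k}$ is $O(\kappa^2)$ at $t = 0$ and satisfies
$$
(k - \bar{k})_t = \left[ 1 - \tfrac12 (k + \bar{k}) \right] (k - \bar{k}) + O\big( \alpha (\beta + \eta) \big).
$$
Using $\int_0^{t_*} (\alpha + \Phi) dt \leq C \log R$, (\ref{gronwall}), and $t \leq \log(R/\kappa)$, we find
\begin{equation}
\label{k-error}
|k - \bar{k}| \leq R^C \kappa e^t \left( \delta + \sqrt{\kappa \delta} \, \log \frac{R}{\kappa} \right)
\leq R^{C} \kappa e^t \, \delta |\log \delta|.
\end{equation}
In the last step we used that $R \leq \delta^{-1}$ and that $\sqrt{\theta} \, |\log \theta|$ is bounded for
$\theta = \kappa/\delta \leq C$.

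We now fix $c > 0$ so small that all the powers of $R$ above, multiplied by $R^2$, are at most
$\delta^{-1/2}$ when $R \leq \delta^{-c}$. For small $\delta$, (\ref{gronwall}) and (\ref{k-error}) improve
(\ref{bootstrap}) to $\alpha \leq \Phi + \frac12 R^{-1} \kappa e^t$ and $\beta \leq \frac12 e^{-t}$.
By (\ref{v-split}), $u_x$ is bounded on $[0,t_*)$, so $t_* < T$. By continuity, $t_* = t_R$. Finally,
$v_x = k + O(\beta + \eta)$ and $\kappa e^t \leq R$, so (\ref{logistic}) follows from (\ref{gronwall}) and
(\ref{k-error}). With our choice of $c$, its right-hand side is less than $1$.

\medskip
\noindent\emph{Proof of (ii).} The function $\Phi$ is increasing, and its inverse is
$$
\Phi^{-1}(r) = \log \frac{2r}{\max\{ (2-r) \kappa_+,\, (2+r) \kappa_- \}}, \qquad r \in (0,2).
$$
It is Lipschitz on compact subsets of $(0,2)$, uniformly in $\kappa_\pm$. At the time $t = \Phi^{-1}(r')$
with $r' := 1 + \frac{r}{2}$, we have $\kappa_+ e^t \leq 2r'/(2-r')$ and $\kappa_- e^t \leq 1$. Hence this time
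is at most $t_R$ for some $R$ which depends only on $r$. By (\ref{logistic}),
$\| v_x(t) \|_{L^\infty}$ differs from $\Phi(t)$ on $[0,t_R]$ by at most $\varepsilon := C_r \delta |\log \delta|$. Therefore
$\Phi^{-1}(r - \varepsilon) \leq T_r \leq \Phi^{-1}(r + \varepsilon)$, which is (\ref{escape}).

Let $r < 1$ and $t \leq T_r$. We show that the infimum in (\ref{distance}) is attained at $\xi(t)$.
Consider the shift $\xi(t) + \zeta$ with $\zeta \in (0,\pi]$; negative $\zeta$ are treated in the same way.
The corresponding norm is that of
$$
F(x) := \varphi'(x - \zeta) - \varphi'(x) - v_x(t,x).
$$
If $\zeta \leq \sqrt{\delta}$, then $F \geq 2 - M \sqrt{\delta} - r$ on $(0,\zeta)$. If $\zeta > \sqrt{\delta}$, we
average $F$ over $(\zeta - \sqrt{\delta},\zeta)$, where $\varphi'(x) \leq 0$ and
$\varphi'(x - \zeta) \geq 1 - M \sqrt{\delta}$. Since $\| v(t) \|_{L^\infty} \leq C_r \delta$ by (\ref{v-split}) and
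(\ref{gronwall}), the average is at least $1 - C_r \sqrt{\delta}$. In both cases $\| F \|_{L^\infty} > r$ for small
$\delta$. Thus $d(u(t)) = \| v_x(t) \|_{L^\infty}$ on $[0,T_r]$.

\medskip
\noindent\emph{Proof of (iii).} Take $R = \delta^{-c}$. If $\kappa_- < 2\kappa/R$, then
$T > t_R \geq \log(R/\kappa) - 1$, as claimed. If $\kappa_- \geq 2\kappa/R$, then
$$
T > t_R = \log \frac{2 - R^{-1}}{\kappa_-}.
$$
Since $\Lambda(-2 + R^{-1}) = 2 - 4R$, (\ref{logistic}) shows that $p(t_R,s) \leq -3R$ on a set of labels
of positive measure. We have $P \geq 0$ and $|u| \leq C$, so (\ref{riccati}) gives $p_t \leq -\frac14 p^2$
for these labels and $t \geq t_R$, provided that $\delta$ is small. Hence $T \leq t_R + \frac{4}{3R}$, which
proves (\ref{lifespan}).

\medskip
This completes the proof of Theorem \ref{theorem-local}.

\appendix

\section{Derivation of the evolution equation for $K$}
\label{app-derivation}

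We prove Lemma \ref{lem-identity}. The subscripts $a$ and $b$ denote the values at the end points,
and $p = u_x(t,a)$. By Lemma \ref{lem-char} and (\ref{CHconv}),
\begin{align*}
\frac{d}{dt} \left[ \chi(\ell) p \right] & = \sinh(\ell) (u_b - u_a) p + \chi(\ell) \left( u_a^2 - P_a - \tfrac12 p^2 \right), \\
\frac{d}{dt} \left[ \sinh(\ell) u_a \right] & = \cosh(\ell) (u_b - u_a) u_a - \sinh(\ell) (P_x)_a, \\
\frac{d}{dt} \int_a^b u \, dx & = \tfrac12 (u_b^2 - u_a^2) - P_b + P_a.
\end{align*}
By (\ref{P-eq}), the terms of $dK/dt$ which contain $P$ add up to
$$
P_b - \cosh(\ell) P_a - \sinh(\ell) (P_x)_a = -\int_a^b \sinh(b-x) \left( u^2 + \tfrac12 u_x^2 \right) dx.
$$
Collecting the remaining terms, we obtain $dK/dt = Q[u]$.

Let $h'' = h$ and let $w$ be Lipschitz on $[a,b]$. The mixed term $B(h,w) := Q[h+w] - Q[h] - Q[w]$ is
\begin{align*}
B(h,w) = {} & \sinh(\ell) \left[ w'_a (h_b - h_a) + h'_a (w_b - w_a) \right] - \chi(\ell) h'_a w'_a
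+ \cosh(\ell) (h_a w_b + h_b w_a) \\
& - h_a w_a - h_b w_b - \int_a^b \sinh(b-x) (2 h w + h' w') dx.
\end{align*}
Since $\sinh(b-x) h(x) + \cosh(b-x) h'(x) = h'_b$, integration by parts gives
$$
\int_a^b \sinh(b-x) (2 h w + h' w') dx = -\sinh(\ell) h'_a w_a + h'_b \int_a^b w \, dx.
$$
We use $h_b = \cosh(\ell) h_a + \sinh(\ell) h'_a$ and $h'_b = \sinh(\ell) h_a + \cosh(\ell) h'_a$.
The coefficients of $w'_a$, $w_a$, and $w_b$ in $B(h,w)$ are then, respectively,
\begin{align*}
\sinh(\ell) (h_b - h_a) - \chi(\ell) h'_a & = \chi(\ell) h'_b, \\
\cosh(\ell) h_b - h_a & = \sinh(\ell) h'_b, \\
\sinh(\ell) h'_a + \cosh(\ell) h_a - h_b & = 0.
\end{align*}
Thus $B(h,w) = h'_b K[w]$. The choice $w = h$ gives $2 Q[h] = h'_b K[h] = 0$. The choice $w = u - h$ gives
$Q[u] = h'_b K[u] + Q[u-h]$, which is (\ref{identity}).

\section{Explicit examples}
\label{app-examples}

The function $u_0 = \frac12 [\varphi + \varphi(\cdot - \pi)]$ satisfies (\ref{mean}) and equals
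$\cosh(x - \frac{\pi}{2})/(2 \sinh \frac{\pi}{2})$ on $[0,\pi]$. It is the profile of the peaked travelling wave
of period $\pi$, so $d(u(t))$ is constant. On $(0,\pi)$,
$$
|u_0'(x) - \varphi'(x)| = \frac{\sinh x + \sinh(\pi - x)}{2 \sinh \pi} \leq \frac12,
$$
and the same bound holds on $(-\pi,0)$ by symmetry. Hence $d(u(t)) \equiv \frac12$, and the constant
$\frac12$ in Theorem \ref{theorem-global} cannot be increased.

Next, let $v_0 = \varepsilon [\varphi(\cdot + a) - \varphi]$ with $a \in (0,\pi]$ and small $\varepsilon > 0$.
Then $\omega_0 \geq 0$, $\varepsilon \leq \delta \leq 2\varepsilon$, and $\| v_0 \|_{H^1}^2 = 4 \varepsilon^2 \rho(a)$.
By (\ref{K-momentum}), $k_0$ equals $m^2 \varepsilon \chi(a)$ on $(0,2\pi - a)$ and vanishes on $(2\pi - a,2\pi)$.
Thus $\kappa$ is comparable to $\varepsilon a^2$, and hence to $\delta^{-3} \| v_0 \|_{H^1}^4$, uniformly in $a$.
These data attain the upper bound in (\ref{two-sided}) for every $a$ and the lower bound for $a = \pi$.
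Letting $a \to 0$, we see that the escape time admits no upper bound in terms of $\delta$ alone.

Finally, consider on the line the solution $p_1 e^{-|x - q_1|} + p_2 e^{-|x - q_2|}$ with $q_1 < q_2$,
$p_1, p_2 > 0$, and $p_1 + p_2 = 1$. The order of the peaks and the sum $p_1 + p_2$ are preserved, and
$dp_1/dt = -p_1 p_2 e^{q_1 - q_2} < 0$ (see \cite{CH}). The slope of this solution stays within $2 p_1(0)$ of the slope of
$e^{-|x - q_2(t)|}$ for all $t \geq 0$. Hence Theorem \ref{theorem-global} has no analogue on the line.

\begin{thebibliography}{99}

\bibitem{Bra} L. Brandolese, Local-in-space criteria for blowup in shallow water and dispersive rod equations,
Comm. Math. Phys. {\bf 330} (2014), 401--414.

\bibitem{BC} L. Brandolese and M. F. Cortez, On permanent and breaking waves in hyperelastic rods and rings,
J. Funct. Anal. {\bf 266} (2014), 6954--6987.

\bibitem{CH} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons,
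Phys. Rev. Lett. {\bf 71} (1993), 1661--1664.

\bibitem{CP} R. M. Chen and D. E. Pelinovsky, $W^{1,\infty}$ instability of $H^1$-stable peakons in the
Novikov equation, arXiv:1911.08440.

\bibitem{CS} A. Constantin and W. A. Strauss, Stability of peakons,
Comm. Pure Appl. Math. {\bf 53} (2000), 603--610.

\bibitem{DKT} C. De Lellis, T. Kappeler, and P. Topalov, Low-regularity solutions of the periodic
Camassa--Holm equation, Comm. Partial Differential Equations {\bf 32} (2007), 87--126.

\bibitem{LP} S. Lafortune and D. E. Pelinovsky, Spectral instability of peakons in the $b$-family of the
Camassa--Holm equations, arXiv:2105.13196.

\bibitem{Len} J. Lenells, Stability of periodic peakons, Int. Math. Res. Not. (2004), no. 10, 485--499.

\bibitem{LLY} S. Liu, Z. Luo, and Z. Yin, A momentum criterion for wave breaking in the Camassa--Holm
equation with linear dispersion, arXiv:2611.41245.

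\bibitem{LYY} Z. Luo, W. Ye, and Z. Yin, A complete characterization of wave breaking for the
Camassa--Holm equation, arXiv:2612.09972.

\bibitem{MP} A. Madiyeva and D. E. Pelinovsky, Growth of perturbations to the peaked periodic waves in the
Camassa--Holm equation, arXiv:2006.09516.

\bibitem{McK1} H. P. McKean, Breakdown of a shallow water equation, Asian J. Math. {\bf 2} (1998), 867--874.

\bibitem{McK2} H. P. McKean, Breakdown of the Camassa--Holm equation,
Comm. Pure Appl. Math. {\bf 57} (2004), 416--418.

\bibitem{Mol} L. Molinet, A Liouville property with application to asymptotic stability for the
Camassa--Holm equation, Arch. Ration. Mech. Anal. {\bf 230} (2018), 185--230.

\bibitem{NP} F. Natali and D. E. Pelinovsky, Instability of $H^1$-stable peakons in the Camassa--Holm equation,
J. Differential Equations {\bf 268} (2020), 7342--7363.

\end{thebibliography}

\end{document}
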